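# Expansion of a boson-fermion mixture without a scaling ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the radial expansion of a collisionless boson-fermion mixture released from a strongly elongated trap. They hold at all times and to all orders in the boson-fermion coupling, with no assumption on the shape of the expanding clouds. For either sign of the coupling, the species with the lower trap frequency never overtakes the other in relative size. For every attraction up to collapse, that species is accelerated and the other is slowed down. We obtain explicit upper and lower bounds on the gain in expansion rate, each of which is attained in a limit. For fermions trapped inside the condensate, the bounds fix both radii to within a few percent.

## I. INTRODUCTION

The two components of a Bose-Fermi mixture keep interacting after their trap is switched off, and this affects what is seen in time of flight. In the attractive $^{40}$K-$^{87}$Rb mixture at LENS, the condensate inverts its aspect ratio sooner than a pure one [1], while the Fermi gas lags behind a free one [2]. Hu, Liu and Modugno [3] explained the first observation and predicted the second. They identified a *static* effect, the compression of the clouds in the trap, and an opposing *dynamical* effect, the attraction during the flight. They found numerically that the balance is set by the ratio $\beta=\omega_f/\omega_b$ of the radial trap frequencies. Their calculation assumes that each cloud keeps its shape, and they left the validity of this ansatz open.

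The ansatz is now known to fail in general. The expanding Fermi gas can become bimodal [2], and simulations of breathing oscillations depart from the scaling predictions at strong coupling [4]. Later work on expanding mixtures has used piecewise scaling approximations [5] or direct numerical integration [6]. The exact scaling solutions, for condensate mixtures [7] and for impenetrable atoms in one dimension [8], require equal trap frequencies. For $\beta\neq1$, to our knowledge, not even the sign of the effect has been established beyond the ansatz or weak coupling.

In this paper we settle this question for the mean-field equations of Ref. [3] in the elongated limit. Let $b(t)$ and $\gamma(t)$ be the rms radial sizes of the condensate and of the Fermi gas, in units of their initial values. For $\beta>1$, any attraction below collapse and all $t>0$, we show that

$$
1+\omega_b^2t^2<b^2\le 1+\bar\omega^2t^2\le\gamma^2<1+\omega_f^2t^2 . \tag{1}
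$$

Here $\bar\omega^2$ is the average of $\omega_b^2$ and $\omega_f^2$ weighted by the initial moments of inertia. The outer members describe the decoupled gases. The two inner inequalities also hold for repulsion, and the whole chain is reversed for $\beta<1$.

The method combines three known ideas. One is the scale invariance of radial motion [9]. Another is to minimize the energy over the states allowed by the conservation laws [10]. The third is to subtract a collective flow before applying a ground-state inequality, as is done for the critical nonlinear Schrödinger equation [11]. The new steps are a differential inequality for the relative size of the two clouds and a convexity property of the energy of the attractive mixture.

## II. FORMULATION

We consider a condensate and a spin-polarized Fermi gas at zero temperature, with contact couplings $g_{bb}>0$ and $g_{bf}$. They are released at $t=0$ from the potentials $V_j=m_j\omega_j^2(\rho^2+\lambda^2z^2)/2$, with $j=b,f$. The masses and frequencies are arbitrary. As in Ref. [3], the condensate obeys Thomas-Fermi hydrodynamics and the fermions obey the Vlasov equation.

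When $z$ is rescaled by $\lambda$, every term containing $\partial/\partial z$ acquires a factor $\lambda$. We take $\lambda\to0$ at fixed $\omega_jt$, the limit in which Ref. [3] obtains its analytic estimate. Each slice of fixed $z$ then evolves independently:

$$
\partial_tn_b+\nabla\cdot(n_b\mathbf v_b)=0,\qquad
m_b(\partial_t+\mathbf v_b\cdot\nabla)\mathbf v_b=-\nabla(g_{bb}n_b+g_{bf}n_f), \tag{2}
$$

$$
\partial_tf+\mathbf v\cdot\nabla f-\frac{g_{bf}}{m_f}\nabla n_b\cdot\frac{\partial f}{\partial\mathbf v}=0 . \tag{3}
$$

All vectors are transverse, and $0\le f\le1$. The axial wave number $k$ of a fermion is a conserved label, which we call its mode. We write $\sigma_k=(m_f/2\pi\hbar)^2\int f\,d^2v$, so that $n_f=\int\sigma_k\,dk/2\pi$. We consider solutions that conserve energy and permit the integrations by parts used below.

The initial state is the Thomas-Fermi equilibrium [12],

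$$
g_{bb}n_b=(\mu_b-V_b-g_{bf}n_f)_+,\qquad
\epsilon_F\equiv\frac{\hbar^2k_F^2}{2m_f}=(\mu_f-V_f-g_{bf}n_b)_+ , \tag{4}
$$

where $n_f=k_F^3/6\pi^2$ and $(a)_+=\max(a,0)$. Its densities depend only on $\rho^2+\lambda^2z^2$. For $g_{bf}>0$ we take the ground state, mixed or not. For $g_{bf}<0$ we require

$$
g_{bf}^2\,\frac{m_fk_0}{2\pi^2\hbar^2}<g_{bb}, \tag{5}
$$

where $k_0$ is the largest value of $k_F$ in the cloud. This is the usual condition of local stability against collapse.

We describe the expansion by

$$
I_j=m_j\!\int\!\rho^2n_j\,d^3r,\qquad b^2=\frac{I_b}{I_{b0}},\qquad\gamma^2=\frac{I_f}{I_{f0}},\qquad M=\frac{I_{f0}}{I_{b0}}, \tag{6}
$$

where the subscript 0 denotes initial values. Since the axial sizes are frozen, the rms aspect ratios are $\lambda b$ and $\lambda\gamma$.

Let $K_j$ be the transverse kinetic energies, $U_{bb}=\frac12g_{bb}\int n_b^2$ and $U_{bf}=g_{bf}\int n_bn_f$. Their sum $E$ is conserved. Equations (2) and (3) give

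$$
\ddot I_b=4(K_b+U_{bb})-2g_{bf}\!\int\! n_b\,\boldsymbol\rho\cdot\nabla n_f,\qquad
\ddot I_f=4K_f-2g_{bf}\!\int\! n_f\,\boldsymbol\rho\cdot\nabla n_b . \tag{7}
$$

The two interaction terms add up to $4U_{bf}$, so $I=I_b+I_f$ obeys $\ddot I=4E$. In the trap, each equation has an additional term $-2\omega_j^2I_j$ and both accelerations vanish. Hence $E=I_0\bar\omega^2/2$ and

$$
I(t)=I_0(1+\bar\omega^2t^2),\qquad\bar\omega^2=\frac{\omega_b^2+M\omega_f^2}{1+M}. \tag{8}
$$

The only unknown left is the bosonic share $x=I_b/I$, which starts at $x_0=1/(1+M)$. In terms of it,

$$
b^2=\frac{x}{x_0}(1+\bar\omega^2t^2),\qquad\gamma^2=\frac{1-x}{1-x_0}(1+\bar\omega^2t^2). \tag{9}
$$

To constrain $x$, we call a state *accessible* if it has $n_b\ge0$, $0\le f\le1$, and the initial values of $\int n_b\,d^2\rho$ for each $z$ and of $\int\sigma_k\,d^2\rho$ for each $z$ and $k$. The evolving state is always accessible. For trial frequencies $\omega_b',\omega_f'>0$ we define

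$$
\mathcal E(\omega_b',\omega_f')=\min_{\rm accessible}\left[K_b+K_f+U_{bb}+U_{bf}+\tfrac12\omega_b'^2I_b+\tfrac12\omega_f'^2I_f\right]. \tag{10}
$$

The dilation $\boldsymbol\rho\to\ell\boldsymbol\rho$, $\mathbf v\to\mathbf v/\ell$ preserves accessibility. It multiplies the first four terms by $\ell^{-2}$ and the $I_j$ by $\ell^2$. Therefore $\mathcal E$ is homogeneous of degree one.

By the Pauli principle, the transverse kinetic energy density of a mode is at least $c\sigma_k^2/2$, where $c=2\pi\hbar^2/m_f$. Equality holds for a filled disc at rest. In each slice one therefore has to minimize

$$
\int d^2\rho\left[\frac c2\int\frac{dk}{2\pi}\sigma_k^2+\frac{g_{bb}}2n_b^2+g_{bf}n_bn_f+\frac{\rho^2}2\sum_jm_j\omega_j'^2n_j\right]. \tag{11}
$$

For $\omega_j'=\omega_j$, the initial state is the minimum. For repulsion, this follows because it is the ground state and all accessible states have the same axial energy.

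For attraction a separate argument is needed, because the three-dimensional Thomas-Fermi energy is unbounded below. Accessible states, however, occupy only $|k|\le k_0$. The Cauchy-Schwarz inequality then gives $\int(\delta\sigma_k)^2dk/2\pi\ge(\pi/k_0)(\delta n_f)^2$ for any variation. Under condition (5), the functional (11) is thus positive and strictly convex. The initial state has $c\sigma_k=(\epsilon_F-\hbar^2k^2/2m_f)_+$ and solves its Euler-Lagrange equations, so it is the minimum. For both signs,

$$
\mathcal E(\omega_b,\omega_f)=I_0\bar\omega^2 . \tag{12}
$$

Now take the true state at time $t$ and subtract $(\dot I_j/2I_j)\boldsymbol\rho$ from the velocities of species $j$. The result is accessible and has the same densities, while $K_j$ is lowered by $\dot I_j^2/8I_j$. It follows that

$$
E-\frac{\dot I_b^2}{8I_b}-\frac{\dot I_f^2}{8I_f}+\frac I2\left[\omega_b'^2x+\omega_f'^2(1-x)\right]\ge\mathcal E(\omega_b',\omega_f'). \tag{13}
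$$

We use the identity $\dot I_b^2/I_b+\dot I_f^2/I_f=\dot I^2/I+I\dot x^2/[x(1-x)]$ and the time variable $\varphi=\arctan\bar\omega t$. By Eq. (8), $E-\dot I^2/8I=I_0^2\bar\omega^2/2I$ and $\dot\varphi=\bar\omega I_0/I$. The first three terms of Eq. (13) therefore equal

$$
\frac{I_0^2\bar\omega^2}{2I}\left[1-\frac{(dx/d\varphi)^2}{4x(1-x)}\right].
$$

If both trial frequencies are multiplied by a common factor, the last term on the left of Eq. (13) is quadratic in that factor and the right side is linear. Optimizing the factor gives

$$
\frac{(dx/d\varphi)^2}{4x(1-x)}\le1-\frac{\mathcal E(\omega_b',\omega_f')^2}{I_0^2\bar\omega^2\left[\omega_b'^2x+\omega_f'^2(1-x)\right]} . \tag{14}
$$

This is our basic inequality. It bounds the dynamics by equilibrium energies, and the trial frequencies may be chosen anew at each time.

It remains to estimate $\mathcal E$ for $g_{bf}=-g<0$, which we do by minimizing (11) explicitly. In a given slice, let $u=\pi\rho^2$, so that the trial potentials are $h_ju$ with $h_j=m_j\omega_j'^2/2\pi$. Label the modes by $\kappa=|k|/\pi\in[0,\kappa_0]$, so that $n_f=\int\sigma_\kappa d\kappa$. The conserved numbers are $\nu_b=\int n_b\,du$ and $\nu(\kappa)=\int\sigma_\kappa du$, and the latter decreases strictly to zero at $\kappa_0$. The Euler-Lagrange equations, with multipliers $\tilde\mu$, read

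$$
c\sigma_\kappa=(\tilde\mu_\kappa-\Phi)_+,\qquad g_{bb}n_b=(\tilde\mu_b-h_bu+gn_f)_+,\qquad\Phi=h_fu-gn_b . \tag{15}
$$

We construct a solution with increasing $\Phi$. Mode $\kappa$ then fills $u<u_\kappa$, where $u_\kappa$ decreases with $\kappa$, and the condensate fills $u<u_b$. At a point $u=u_\kappa<u_b$ the modes present are those with labels below $\kappa$, so $dn_f/du=-(\kappa/c)\,d\Phi/du$. Differentiating Eq. (15) gives

$$
\frac{d\Phi}{du}=\frac{B}{G(\kappa)},\qquad-\frac{dn_b}{du}=s(\kappa)\equiv\frac{h_b+g\kappa h_f/c}{G(\kappa)} . \tag{16}
$$

Here $B=g_{bb}h_f+gh_b$, and $G(\kappa)=g_{bb}-g^2\kappa/c$ is positive by Eq. (5). An integration by parts gives $c\nu(\kappa)=\int_0^{u_\kappa}u\,(d\Phi/du)\,du$. For the modes inside the condensate, this yields

$$
u_\kappa^2=\frac{2cD(\kappa)}B,\qquad D(\kappa)=-\int_\kappa^{\kappa_0}G(q)\frac{d\nu}{dq}\,dq . \tag{17}
$$

Similarly, $g\nu_b=\int_0^{u_b}u\,(d\Phi/du-h_f)\,du$. The mode $\kappa_*$ whose edge coincides with that of the condensate thus satisfies

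$$
H(\kappa_*)=g\nu_b,\qquad H(\kappa)=c\left[\nu(\kappa)-\frac{h_f}BD(\kappa)\right]. \tag{18}
$$

We have $dH/d\kappa=c\,(1-h_fG/B)\,d\nu/d\kappa<0$ and $H(\kappa_0)=0$. Equation (18) therefore has a unique root if $H(0)>g\nu_b$. Otherwise all fermions are inside the condensate and we set $\kappa_*=0$. In that case $n_b$ continues beyond the fermions with slope $-s(0)$, and $\nu_b$ fixes $u_b$. The modes with $\kappa<\kappa_*$ have $u_\kappa^2=u_b^2+2c[\nu(\kappa)-\nu(\kappa_*)]/h_f$.

This completes a solution of Eq. (15), which by convexity is the minimum. Since $H$ increases with $h_b$ at fixed $h_f$, $\kappa_*$ is a nondecreasing function of $h_b$.

According to Eq. (16), the condensate density is

$$
n_b=s(\kappa_*)(u_b-u)_++\int_{\kappa_*}^{\kappa_0}\frac{ds}{d\kappa}\,(u_\kappa-u)_+\,d\kappa,\qquad\frac{ds}{d\kappa}=\frac{gB}{cG^2}. \tag{19}
$$

Let $P=s(\kappa_*)u_b^2/2$ be the number of bosons in the first term, and let $Q=\int un_b\,du$. Using Eq. (17),

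$$
P=\nu_b-g\int_{\kappa_*}^{\kappa_0}\frac D{G^2}\,d\kappa,\qquad
3Q=Pu_b+g\int_{\kappa_*}^{\kappa_0}\frac D{G^2}\,u_\kappa\,d\kappa . \tag{20}
$$

We differentiate $Q$ with respect to $h_b$ at fixed $h_f$, writing $u_b^2=2P/s(\kappa_*)$. The motion of $\kappa_*$ does not contribute. Indeed, when $\kappa_*>0$ one has $u_{\kappa_*}=u_b$ and $dP/d\kappa_*=gD/G^2=(u_b^2/2)\,ds/d\kappa_*$. Thus $\partial u_b/\partial\kappa_*=0$, and the two remaining terms of $\partial Q/\partial\kappa_*$ cancel.

The explicit dependence is $u_b\propto(h_b+rh_f)^{-1/2}$ with $r=g\kappa_*/c$, and $u_\kappa\propto(h_b+g_{bb}h_f/g)^{-1/2}$. Since $G(\kappa_*)>0$ means $g_{bb}/g>r$, we obtain

$$
\frac{d\ln Q}{dh_b}\ge-\frac1{2(h_b+rh_f)} . \tag{21}
$$

In the initial trap $\kappa_*=k_e/\pi$ in every slice containing bosons, where $k_e$ is the Fermi wave number on the surface of the condensate. If the fermions do not reach the surface, $k_e=0$. We define

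$$
\eta=\frac{m_f}{m_b}\,\frac{gk_e}{\pi c}=\frac{m_f}{m_b}\left(1+\frac{m_f}{m_b}\right)\frac{k_e|a_{bf}|}\pi , \tag{22}
$$

where $a_{bf}$ is the scattering length. This is the fermionic mass, per unit bosonic mass, that the condensate draws from the modes extending beyond it. These modes have $\sigma_\kappa>gn_b/c$ on their support, so $\eta<M$.

Let $\Omega^2=\omega_b^2+\eta\omega_f^2$ and $\Omega'^2=\omega_b'^2+\eta\omega_f'^2$, and let $I_j'$ be the moments of the minimizer. Keep $\omega_f'=\omega_f$ and raise $\omega_b'$ above $\omega_b$. Then $r$ cannot decrease, and Eq. (21), summed over the slices, gives $\Omega'I_b'\ge\Omega I_{b0}$. By the Hellmann-Feynman theorem, $\partial\mathcal E/\partial\Omega'=\Omega'I_b'$. Integrating from Eq. (12) and using homogeneity, we find

$$
\mathcal E(\omega_b',\omega_f')\ge I_{b0}\,\Omega\,\Omega'+(I_{f0}-\eta I_{b0})\,\omega_f\omega_f'\qquad(\omega_f'/\omega_b'\le\beta). \tag{23}
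$$

A second version will also be needed. In any slice containing both species, either $r>0$ or the integral in Eq. (20) is positive, so $d\ln Q/dh_b>-1/2h_b$. Hence $\partial\mathcal E/\partial\omega_b'=\omega_b'I_b'$ is strictly increasing for all $\omega_b'$, that is, $\mathcal E$ is strictly convex in $\omega_b'$. Equation (23) with $\eta$ replaced by zero therefore holds for *all* trial frequencies, and is strict unless $\omega_f'/\omega_b'=\beta$.

## III. RESULT AND DISCUSSION

We begin with the results that are independent of the sign of $g_{bf}$. Equation (8) is the sum rule

$$
b^2-(1+\omega_b^2t^2)=-M\left[\gamma^2-(1+\omega_f^2t^2)\right]. \tag{24}
$$

If one species is ahead of its free expansion, the other is behind.

Next, choose $\omega_j'=\omega_j$ in Eq. (14). The left side is nonnegative, so Eq. (12) gives $\omega_b^2x+\omega_f^2(1-x)\ge\bar\omega^2$. This is the same as $(\omega_f^2-\omega_b^2)(x_0-x)\ge0$, and therefore

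$$
b^2\le1+\bar\omega^2t^2\le\gamma^2\qquad(\beta>1), \tag{25}
$$

with the opposite order for $\beta<1$. However strong the interaction, the more weakly confined species cannot overtake the other. At $\beta=1$ the right side of Eq. (14) vanishes and $b^2=\gamma^2=1+\omega_b^2t^2$. The near cancellation of the static and dynamical effects found numerically in Ref. [3] is thus exact in the elongated limit, as expected from scale invariance [7,9].

We now turn to attraction, first for $\beta>1$. Let $y=1-(1+\eta)x$. Since $x\le x_0$ and $\eta<M$, we have $y\ge y_0>0$. Choose the trial frequencies

$$
\Omega'=\Omega\,\frac{x_0}x,\qquad\omega_f'=\omega_f\,\frac{y_0}y .
$$

They satisfy $\Omega'/\omega_f'\ge\Omega/\omega_f$, so $\omega_b'$ is real and Eq. (23) applies. For this choice,

$$
\frac{\mathcal E}{I_0}\ge\frac{\Omega^2x_0^2}x+\frac{\omega_f^2y_0^2}y=\omega_b'^2x+\omega_f'^2(1-x). \tag{26}
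$$

Inserting this in Eq. (14) and using $\bar\omega^2=\Omega^2x_0+\omega_f^2y_0$, we get

$$
\left(\frac{dx}{d\varphi}\right)^2\le4(1+\eta)\,\frac{1-x}y\,(x_0-x)(x-x_1), \tag{27}
$$

where

$$
x_1=x_0\frac{\omega_*^2}{\bar\omega^2},\qquad\omega_*^2=\frac{\omega_b^2+\eta\omega_f^2}{1+\eta}.
$$

It follows that $x$ stays between $x_1$ and $x_0$, and we may write $x=x_0-(x_0-x_1)\sin^2\psi$ with $0\le\psi\le\pi/2$. The ratio $(1-x)/y$ is largest at $x_0$. Equation (27) then gives $|d\psi/d\varphi|\le\sqrt\Lambda$ wherever $0<\psi<\pi/2$, with $\Lambda=(1+\eta)M/(M-\eta)$. Since $\psi(0)=0$, Eq. (9) yields

$$
b^2\ge(1+\bar\omega^2t^2)\left[1-\left(1-\frac{\omega_*^2}{\bar\omega^2}\right)\sin^2\Psi\right],\qquad
\Psi=\min\left(\sqrt\Lambda\arctan\bar\omega t,\ \frac\pi2\right). \tag{28}
$$

The same steps can be repeated with the strict $\eta=0$ version of Eq. (23). They give $\omega_*=\omega_b$ and $|d\psi/d\varphi|<1$, so $\psi<\varphi$ for $t>0$. Because $(1+\bar\omega^2t^2)\sin^2\varphi=\bar\omega^2t^2$, this means $b^2>1+\omega_b^2t^2$. Together with Eqs. (24) and (25), it proves the chain (1). For $\beta>1$ the static effect therefore dominates for the condensate and the dynamical effect for the Fermi gas, all the way to collapse.

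The long-time gain is measured by $1+\delta=\lim_{t\to\infty}b/\omega_bt$. This limit exists because Eq. (14) gives $|dx/d\varphi|\le1$. From Eqs. (25) and (28),

$$
\frac{1+\eta\beta^2}{1+\eta}\le(1+\delta)^2\le\frac{1+M\beta^2}{1+M}. \tag{29}
$$

The two sides have the same form. The upper one describes a condensate locked to the entire Fermi gas. The lower one describes a condensate locked only to the fermionic mass fraction $\eta$. Both are fixed by the cloud in the trap.

For $\beta<1$ we have $x\ge x_0$. The $\eta=0$ version of Eq. (23) has no restriction on the trial frequencies, so Eq. (27) still holds with $\eta=0$, now with $x_1>x_0$. Again $\psi<\varphi$, and for $t>0$

$$
1+\omega_f^2t^2<\gamma^2\le1+\bar\omega^2t^2\le b^2<1+\omega_b^2t^2 . \tag{30}
$$

Here the attraction *accelerates* the Fermi gas. The conclusion of Ref. [3] that the dynamical effect always dominates for fermions therefore holds, in the elongated limit, only for $\beta>1$.

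We next examine how tight the bounds are for $\beta>1$. The lower bound in Eq. (29) is attained at weak coupling when the Fermi gas is much wider than the condensate. To see this, let $\Pi(t)=g_{bf}\int n_b\,\boldsymbol\rho\cdot\nabla n_f$. Equilibrium in Eq. (7) gives $2(K_b+U_{bb})=\omega_b^2I_{b0}+\Pi(0)$ at $t=0$. Afterwards this quantity changes at the rate $-2g_{bf}\int n_b\mathbf v_b\cdot\nabla n_f$, and it tends to $(1+\delta)^2\omega_b^2I_{b0}$.

To first order in $g_{bf}$, the rate can be evaluated with the decoupled solutions and equals $-2(\dot b/b)\Pi$. For a wide Fermi gas these solutions give $\Pi=\eta\omega_f^2I_{b0}b^2/\gamma^4$. Hence

$$
(1+\delta)^2-1\simeq\eta\beta^2\left[1-\int_0^\infty\frac{2\omega_b^2t\,dt}{(1+\omega_f^2t^2)^2}\right]=\eta(\beta^2-1), \tag{31}
$$

which is the first-order value of the lower bound.

The parameter $A$ of Ref. [3] equals $\eta\beta^2$ in this regime, so Eq. (31) reads $2\delta=A(1-\beta^{-2})$. The closed formula for $\delta$ in Ref. [3] gives $2\delta=A(1-\beta^{-4})$ at the same order. It is too large by the factor $1+\beta^{-2}$, which is 1.46 for K-Rb.

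The upper bound is approached in the opposite regime, where the fermions are trapped by the condensate, as realized in Li-Cs [13]. Suppose that $\mu_f\le0$, so that the Fermi level lies below the bottom of the bare trap. Then $\epsilon_F\le gn_b$ by Eq. (4), and $H(0)\le c\nu(0)\le g\nu_b$. Consequently $\kappa_*=0$ for all trial frequencies.

Define $\zeta=gm_b/(g_{bb}m_f)$. By Eq. (17), the fermionic profile is merely dilated when the trap is changed, with $I_f'\propto(\omega_f'^2+\zeta\omega_b'^2)^{-1/2}$. By Eq. (15), $n_b-gn_f/g_{bb}=h_b(u_b-u)_+/g_{bb}$. This combination has a fixed integral, so $I_b'-\zeta I_f'\propto1/\omega_b'$. Homogeneity gives $\mathcal E=\omega_b'^2I_b'+\omega_f'^2I_f'$, and thus

$$
\mathcal E=(I_{b0}-\zeta I_{f0})\,\omega_b\omega_b'+I_{f0}\sqrt{(\omega_f^2+\zeta\omega_b^2)(\omega_f'^2+\zeta\omega_b'^2)} . \tag{32}
$$

For $\omega_b'=\omega_b$ and $\omega_f'\to0$, this becomes $\omega_b^2I_{b0}(1+Mp)$ with $p=\sqrt{\zeta^2+\zeta\beta^2}-\zeta$. The right side of Eq. (14) is nonnegative, which requires $x/x_0\ge(1+Mp)^2/(1+M\beta^2)$. Since $\beta^2-2p=p^2/\zeta\le\beta^4/4\zeta$, we conclude that at all times

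$$
1-\frac{M\beta^4}{4\zeta(1+M\beta^2)}\le\frac{b^2}{1+\bar\omega^2t^2}\le1,\qquad
1\le\frac{\gamma^2}{1+\bar\omega^2t^2}\le1+\frac{\beta^4}{4\zeta}. \tag{33}
$$

In particular, the gain $(1+\delta)^2-1$ falls short of its upper bound by at most the fraction $\beta^4/[4\zeta(\beta^2-1)]$, which vanishes for large $\zeta$.

For the K-Rb couplings of Ref. [3], one has $\beta=1.47$ and $\zeta\approx10.3$. In this regime, Eq. (33) then fixes the fermionic radius to about 5.5% and the gain to about 10%. For a mass ratio of 22, as in Li-Cs, with $|a_{bf}|=a_{bb}$ and $\beta=3$, one has $\zeta\approx250$, and the fermionic radius is fixed to 4%. The Fermi gas then expands at nearly the rate of the condensate, about three times more slowly than a free gas.

The LENS experiment [1], with $2\times10^4$ bosons and $10^4$ fermions, lies between these two limits. A rough estimate with decoupled Thomas-Fermi profiles gives $M\approx1.2$ and $\eta\approx0.02$. Equation (29) then reads $0.01\lesssim\delta\lesssim0.3$, which contains the measured value of about 0.1. For these parameters the bounds establish the sign of the effect but do not determine its size.

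## IV. SUMMARY

We have bounded the expansion of an elongated boson-fermion mixture by its equilibrium energy in auxiliary traps. This gives an ordering of the two rms scale factors for either sign of the interaction. For attraction it gives the chains (1) and (30) up to collapse, which show that the direction of the transfer between the species depends only on whether $\beta$ is above or below one. The gain of the condensate lies between two explicit values, attained for a weakly coupled wide Fermi gas and for fermions locked inside the condensate.

We close with the limits of these results. (*i*) They concern $\lambda\to0$ at fixed $\omega_jt$. We have not bounded the corrections at finite $\lambda$, where axial expansion eventually changes the aspect ratio. (*ii*) They are a priori bounds on energy-conserving solutions of Eqs. (2) and (3). The existence of such solutions for all times is not proved here. (*iii*) Collisions, finite temperature, gravitational sag and corrections beyond mean field are omitted. (*iv*) Equations (14), (24) and (25) remain valid if the transverse quantum pressure of the condensate is kept, because that energy is convex in $n_b$ and scales like the other terms. The results that rest on the explicit minimizer use the Thomas-Fermi approximation.
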